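\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}} \def\cL{{\mathcal L}} \def\cN{{\mathcal N}}
\def\cC{{\mathcal C}} \def\cD{{\mathcal D}} \def\cH{{\mathcal H}}
\def\ba{{\mathbf a}} \def\EP{{\mathcal E\mathrm P}}
\def\HD{{\rm HD}} \def\dist{{\rm dist}}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\om{\omega} \def\Om{\Omega} \def\ve{\varepsilon}

\title{Random exponential maps with arbitrary real parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non--autonomous and random compositions of the maps $z\mapsto ae^z$, where $a\ne0$ is real, of any sign and size. For parameters drawn from a compact subinterval of $(1/e,+\infty)$, Urba\'nski and Zdunik proved Bowen's formula for the radial Julia set and showed that its almost sure dimension $h$ lies in $(1,2)$. We replace their hypothesis by the integrability of $\log(2+|\log|a||)$ and prove that $1<h\le9/5$. The bound $9/5$ in fact holds for every sequence of non--zero real parameters. It also bounds the dimension of the exceptional set in the Lyubich--Rees theorem on typical trajectories, for almost every sequence of any real random system and for every sequence with $\inf a_n>1/e$. On the other hand, that theorem fails for some bounded sequences with $a_n\ge1/e$ and $\limsup a_n>1/e$, which answers a question of Huang and Yao. The main tool is a weighted $L^2$ norm that is decreased by the transfer operators of all real exponential maps.
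\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Misiurewicz \cite{Mi} showed that $e^z$ has empty Fatou set. Rees \cite{R} and Lyubich \cite{Ly} then found that Lebesgue almost every orbit nevertheless accumulates only at $\infty$ and on the orbit of $0$. By McMullen's theorem \cite{Mc}, the Julia sets of all the maps
$$
f_a(z):=ae^z,\qquad a\ne0,
$$
have Hausdorff dimension $2$. The radial Julia set carries finer information. Urba\'nski and Zdunik proved that its dimension lies in $(1,2)$ for hyperbolic parameters \cite{UZ1} and for a class of escaping parameters that includes $a>1/e$ \cite{UZ2}. Explicit upper bounds are known for small $|a|$; see \cite{BCW} and the references there.

Our starting point is their paper \cite{UZ}, which treats random parameters from an interval $[A,B]$ with $A>1/e$. It establishes Bowen's formula, the inequalities $1<h<2$, and the Lyubich--Rees theorem, all for almost every sequence. Lech \cite{Le} studied Julia sets of sequences that approach or cross $1/e$. Recently Huang and Yao \cite{HY} proved the Lyubich--Rees theorem for every sequence in $[A,B]$, with an exceptional set of zero area. The measure and dimension estimates of \cite{UZ} and \cite{HY} depend on the uniformly fast escape of the orbits of $0$. Our main estimate uses only that these orbits are real.

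\medskip
Let $\ba=(a_0,a_1,\ldots)$ be a sequence in $\R^*:=\R\setminus\{0\}$, let $\sigma$ be the left shift, and put
$$
f^n_\ba:=f_{a_{n-1}}\circ\cdots\circ f_{a_0}.
$$
These maps induce maps $F_\ba^n$ of the cylinder $Q:=\C/2\pi i\Z$. For $z\in Q$ let $|z|$ be the least modulus of a representative. Given an integer $N\ge1$, we write $n\in\cN_\ba(z,N)$ if $|F^n_\ba(z)|\le N$ and $F_\ba^n$ has a holomorphic inverse branch on $B(F_\ba^n(z),2/N)$ taking $F_\ba^n(z)$ to $z$. With $\underline\rho$ denoting lower density, set
$$
\begin{aligned}
J_r(\ba)&:=\Big\{z\in Q:\lim_{N\to\infty}\underline\rho(\cN_\ba(z,N))=1\Big\},\\
J_c(\ba)&:=\big\{z\in Q:\cN_\ba(z,N)\text{ is infinite for some }N\big\}.
\end{aligned}
$$
The first set is the radial Julia set of \cite{UZ}. The second contains it, and it is the one that governs exceptional trajectories. We write $\HD$ for Hausdorff dimension and $\cH^t$ for Hausdorff measure. Our first result involves no randomness.

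\begin{thm}\label{every}
Let $\ba$ be any sequence in $\R^*$.
\begin{enumerate}
\item For $\cH^{9/5}$--almost every $z\in Q$, all the sets $\cN_\ba(z,N)$ have density zero. In particular
$$
\HD(J_r(\ba))\le 9/5.
$$
\item If $0<A\le|a_n|\le B$ for all $n$, then $\HD(J_r(\ba))\ge1+c$, where $c>0$ depends only on $A$ and $B$.
\item If $\inf a_n>1/e$, or more generally if
\begin{equation}\tag{E}\label{E}
\inf_n a_n>0\quad\text{and}\quad\inf_n a_na_{n+1}\cdots a_{n+q-1}>e^{-q}\ \text{ for some }q\ge1,
\end{equation}
then $\HD(J_c(\ba))\le9/5$.
\end{enumerate}
\end{thm}

To our knowledge, a bound below $2$ that is uniform over the real parameters is new even for constant sequences.

\medskip
Now let $\theta$ be an ergodic measure preserving map of a probability space $(\Om,\mathcal F,m)$, and let $\eta:\Om\to\R^*$ be measurable. We write $\om$ in place of the sequence $(\eta(\theta^n\om))_{n\ge0}$, as in $f_\om^n$ and $J_r(\om)$.

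\begin{thm}\label{random}
For $m$--a.e. $\om$ we have $\cH^{9/5}(J_c(\om))=0$.
\end{thm}

The next theorem extends and sharpens Theorems 3 and 4 of \cite{UZ}. Put
$$
\ell(a):=\log\big(2+\big|\log|a|\big|\big).
$$

\begin{thm}[Bowen's formula]\label{bowen}
Suppose that $\int\ell\circ\eta\,dm<+\infty$.
\begin{enumerate}
\item For each $t>1$ the limit
$$
\EP(t):=\lim_{n\to\infty}\frac1n\log\sum_{f_\om^n(z)=i}\big((1+|z|^2)\,|(f_\om^n)'(z)|\big)^{-t}
$$
exists, is finite, and is constant $m$--almost everywhere.
\item The function $\EP$ is convex and non--increasing, $\lim_{t\to1}\EP(t)=+\infty$, and $\EP(9/5)\le0$.
\item If $h$ is the least zero of $\EP$, then for $m$--a.e. $\om$,
$$
1<\HD(J_r(\om))=h\le9/5.
$$
\item If $h$ is the only zero, then also $\HD(J_c(\om))=h$ for $m$--a.e. $\om$. If \eqref{E} holds almost surely, then $\EP$ is strictly decreasing.
\end{enumerate}
\end{thm}

The hypothesis holds, for instance, if $\eta$ is Gaussian or is uniformly distributed on any interval. In the setting of \cite{UZ}, $\EP$ is the expected pressure defined there (Remark~\ref{same}). In general the word ``least'' is needed: for $\eta\equiv1/e$ some backward orbit of $i$ converges to the parabolic point $1$, so $\EP\ge0$ everywhere.

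\medskip
We turn to trajectories. The singular values of $f_\ba^n$ form the set
$$
P_n(\ba):=\big\{f^k_{\sigma^{n-k}\ba}(0):0\le k<n\big\}\subset\R .
$$

\begin{cor}\label{typical}
Let $\ba$ be any sequence satisfying \eqref{E}, or $m$--almost any sequence of a random system as in Theorem~\ref{random}. Then for all $z\in\C$ outside a set of Hausdorff dimension at most $9/5$,
$$
\min\Big\{\dist\big(f_\ba^n(z),P_n(\ba)\big),\ |\Re f_\ba^n(z)|^{-1}\Big\}\longrightarrow0 .
$$
Under \eqref{E} the orbits of these points are unbounded.
\end{cor}

Thus the exceptional sets of \cite[Corollary 6]{UZ} and \cite[Theorem 1.2]{HY}, which were known to have zero area, have dimension at most $9/5$. Huang and Yao also proved that the Julia set is $\C$ whenever $a_n\in[1/e,B]$ and $\limsup a_n>1/e$, and they asked \cite[Remark 1.4]{HY} whether the Lyubich--Rees theorem persists under this condition. It does not.

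\begin{thm}\label{example}
For every $B>1/e$ there are a sequence $\ba$ in $[1/e,B]$, with $a_n=B$ infinitely often, and a compact set $K\subset\C\setminus\R$, such that for Lebesgue almost every $z\in\C$ we have $f_\ba^n(z)\in K$ infinitely often.
\end{thm}

For this sequence $J_c(\ba)$ has full area. So $J_r$ cannot be replaced by $J_c$ in Theorem~\ref{every}(1), and ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{random}. We do not claim that $9/5$ is optimal. We neither use nor extend the constructions of conformal and invariant measures of \cite{UZ}, except for the comparison in Remark~\ref{same}.

\medskip
Several ingredients have predecessors. Expansion of the metric $|dz|/|\Im z|$ goes back to \cite{Mi} and is used in \cite{UZ} and \cite{HY}. For a single map, the pressure defined by preimages in the spherical metric and its relation to the radial Julia set are in \cite{BKZ2}. Our lower bounds follow the usual method of extracting a finite system of inverse branches; compare \cite{BKZ1}. Transfer operators on Bergman spaces appear, for example, in \cite{BJ}. Theorem~\ref{example} uses an elementary non--autonomous form of parabolic implosion \cite{D}. The main new ingredient is Proposition~\ref{key}.

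\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line. For $z\in\C$ we write $z=x+iy$, and $\cN_\ba(z,N)$ refers to the class of $z$ in $Q$. Since $f_\ba^n$ is a covering over $\C\setminus P_n(\ba)$,
\begin{equation}\label{good}
|F_\ba^n(z)|\le N\ \text{ and }\ \dist(f_\ba^n(z),P_n(\ba))\ge2/N\quad\Longrightarrow\quad n\in\cN_\ba(z,N).
\end{equation}

\subsection{The Half--Plane and the Inverse Branches}
Let $\HH$ be the upper half--plane and $d$ the distance of the metric $|dz|/y$. The functions $\log|z|$ and $\log y$ are $1$--Lipschitz for $d$, and
\begin{equation}\label{dist}
d(x+iy,iy')\le2\log(1+|x|)+|\log(y/y')|\qquad(y\ge1,\ y'>0).
\end{equation}
For $a\in\R^*$, $k\in\Z$ and $w\in\HH$ define
$$
\phi_{a,k}(w):=\log|w/a|+i\,|\vartheta+2\pi k|,\qquad
\vartheta:=\begin{cases}\arg w,&a>0,\\ \pi-\arg w,&a<0.\end{cases}
$$
These points are the preimages of $w$ under $f_a$, reflected into $\HH$ when necessary. For fixed $a$, the maps $\phi_{a,k}$ send $\HH$ conformally or anticonformally onto pairwise disjoint strips, and $|\phi_{a,k}'(w)|=1/|w|$. Their hyperbolic derivatives are $\sin\vartheta/|\vartheta+2\pi k|$. So each of them is $1$--Lipschitz for $d$, and $\phi_{a,1}$ is $\frac12$--Lipschitz.

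\subsection{Distortion and Transfer Operators}
If $\xi$ is univalent on $\HH$, then Bieberbach's inequality on $B(z,y)$ gives $|\xi''/\xi'|\le4/y$. Hence
\begin{equation}\label{koebe}
|\xi'(z)|\le e^{4d(z,w)}|\xi'(w)|\qquad(z,w\in\HH).
\end{equation}
For $t\ge1$ let $\cC_t$ be the family of countable sums $g=\sum_j|\xi_j'|^t$, where each $\xi_j$ is holomorphic and univalent on $\HH$. We extend $g$ to $\C\setminus\R$ by $g(\bar z)=g(z)$. Each $g\in\cC_t$ satisfies the sub--mean value inequality, and $g(z)\le e^{4td(z,w)}g(w)$. The transfer operator
$$
\cL_{t,a}g(w):=\sum_{f_a(z)=w}|f_a'(z)|^{-t}g(z)=\sum_{k\in\Z}|\phi_{a,k}'(w)|^tg(\phi_{a,k}(w))\qquad(w\in\HH)
$$
preserves $\cC_t$. The function $\psi_t(z):=|z+i|^{-2t}$, $z\in\HH$, belongs to $\cC_t$. Put $\cL^n_{t,\ba}:=\cL_{t,a_{n-1}}\circ\cdots\circ\cL_{t,a_0}$ and
$$
\Sigma g:=\sum_{k\in\Z}g(i+2\pi ik),\qquad Y_n(\ba,t):=\cL^n_{t,\ba}\psi_t(i),\qquad Z_n(\ba,t):=\Sigma\,\cL^n_{t,\ba}\psi_t .
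$$
Up to a factor between $1$ and $2^t$, the sum in Theorem~\ref{bowen}(1) is $Y_n(\om,t)$.

\begin{lem}\label{basic}
There is an absolute constant $c>0$ such that the following hold with $\ve(a):=ce^{-16\ell(a)}$.
\begin{itemize}
\item[(a)] $|\phi_{a,1}'(w)|\,e^{-8d(\phi_{a,1}(w),i)}\ge\ve(a)\psi_1(w)$ for $w\in\HH$.
\item[(b)] If $g\in\cC_t$, then $\cL_{t,a}g\ge\ve(a)^tg(i)\psi_t$ and $\cL_{t,a}g(i)\ge\ve(a)^t\,\Sigma g$.
\item[(c)] $Y_n(\ba,t)=\sum_jc_j^t$ with $c_j\in(0,1]$ independent of $t$. For $t>1$ we have $Y_n(\ba,t)\le C_t^n$, where $C_t$ depends only on $t$.
\item[(d)] $Y_2(\ba,1)=+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{dist}, $e^{8d(\phi_{a,1}(w),i)}\le(3\pi)^8e^{16\ell(a)}(1+|\log|w||)^{16}$. Also $|w|(1+|\log|w||)^{16}\le C|w+i|^2$.

(b) For the first inequality keep only the term $k=1$, and apply \eqref{koebe} and (a). For the second, compare $\cL_{t,a}g(i)=\sum_kg(\phi_{a,k}(i))$ with $\Sigma g=\sum_kg(i|1+2\pi k|)$. By \eqref{dist}, corresponding points are at distance at most $2\ell(a)+C$.

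(c) The numbers $c_j$ are $|\phi'(i)|\,|\phi(i)+i|^{-2}$, where $\phi=\phi_{a_0,k_0}\circ\cdots\circ\phi_{a_{n-1},k_{n-1}}$, and $|\phi'(i)|\le\Im\phi(i)$. Moreover $\psi_t\le y^{-t}$ and $\cL_{t,a}(y^{-t})\le C_ty^{-t}$ on $\HH$, where
$$
C_t:=\sup_{0<\vartheta<\pi}\sum_k\big(\sin\vartheta/|\vartheta+2\pi k|\big)^t<+\infty.
$$

(d) Let $w_k:=\phi_{a_1,k}(i)$, $k\ge2$. With constants depending on $a_0,a_1$, we have $|w_k|\le Ck$, and $|\phi_{a_0,l}(w_k)+i|\le C\log k$ for $0\le l\le\log k$. So $\cL_{1,a_0}\psi_1(w_k)\ge c/(k\log k)$, and the sum over $k$ diverges.
\end{proof}

\subsection{Covers}
Put $E_n(\ba,N):=\{z\in\C:|z|\le N,\ n\in\cN_\ba(z,N)\}$.

\begin{lem}\label{cover}
For $N\ge1$ and $t>1$ there is $C=C(N,t)$ with the following property. For all $\ba$ and $n$ there are countably many open disks $B(w,r_w)$ such that
$$
\sum_w r_w^t\le CZ_n(\ba,t),
$$
and every $z\in E_n(\ba,N)$ lies in one of them for which $C^{-1}\le r_w|(f_\ba^n)'(z)|\le C$.
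\end{lem}

\begin{proof}
Fix a finite set $X\subset\{0<|y|<\pi\}$ such that every point with $|x|\le N$ is at distance less than $1/N$ from $X+2\pi i\Z$. Let $z\in E_n(\ba,N)$. The inverse branch of $F_\ba^n$ lifts to an inverse branch $\phi$ of $f_\ba^n$ on $B(f^n_\ba(z),2/N)$ with $\phi(f_\ba^n(z))=z$. The image of $\phi$ projects injectively to $Q$, so Koebe's $1/4$ theorem gives $|\phi'(f_\ba^n(z))|\le2\pi N$.

Choose $\zeta\in X+2\pi i\Z$ with $|\zeta-f_\ba^n(z)|<1/N$, and put $w:=\phi(\zeta)$. By Koebe's distortion theorem, $|(f_\ba^n)'(w)|$ and $|(f_\ba^n)'(z)|$ are comparable, and
$$
|w-z|<r_w:=C_0|(f_\ba^n)'(w)|^{-1}
$$
with an absolute constant $C_0$. In particular $|w|\le C_N$.

Take these disks for all $w$ with $|w|\le C_N$ and $f_\ba^n(w)\in X+2\pi i\Z$. Since $\psi_t$ is bounded below on $\{|w|\le C_N\}$,
$$
\sum_wr_w^t\le C\sum_{\zeta\in X}\sum_{k\in\Z}\cL^n_{t,\ba}\psi_t(\zeta+2\pi ik).
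$$
By symmetry we may assume $0<\Im\zeta<\pi$ in each inner sum. Then $\zeta+2\pi ik$ and $i+2\pi ik$ lie in the same half--plane, at hyperbolic distance bounded independently of $k$. So \eqref{koebe} bounds the inner sum by $CZ_n(\ba,t)$.
\end{proof}

The sets $\cN_\ba(z,N)$ increase with $N$, so $J_c(\ba)$ is the projection of $\bigcup_N\limsup_nE_n(\ba,N)$. Therefore
\begin{equation}\label{cantelli}
\sum_nZ_n(\ba,t)<+\infty\quad\Longrightarrow\quad\cH^t(J_c(\ba))=0.
\end{equation}

\section{A Norm Decreased by All Real Transfer Operators}

Throughout this section
$$
t:=9/5,\qquad s:=2t-2=8/5,
$$
and we omit $t$ from the notation. Put $\Delta(y):=y^s-\sin^sy$ for $0<y<\pi$ and $\Delta(y):=y^s$ for $y\ge\pi$. Define
$$
\|g\|^2:=\int_\HH g^2y^s\,dx\,dy,\qquad\cD(g):=\int_\HH g^2\Delta(y)\,dx\,dy,\qquad\delta:=1-\sqrt{25/26}.
$$

\begin{prop}\label{key}
If $a\in\R^*$, $g\in\cC_{9/5}$ and $\|g\|<+\infty$, then
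$$
\|\cL_ag\|^2\le\|g\|^2-\delta\,\cD(g).
$$
\end{prop}

We reduce this to an inequality for convex functions of one variable.

\begin{lem}\label{onedim}
If $\gamma:(0,+\infty)\to[0,+\infty)$ is convex and $\int_0^\infty\gamma^2y^s\,dy<+\infty$, then
$$
\int_0^\pi\Big(\sum_{k\in\Z}\gamma(|y+2\pi k|)\Big)^2\sin^sy\,dy\le\int_0^\infty\gamma^2\,(y^s-\delta\Delta)\,dy .
$$
\end{lem}

\begin{proof}
Put $E:=\int_\pi^\infty\gamma^2y^s\,dy$. For $0<y<\pi$ put $u:=y^2/\pi^2$ and
$$
b(y):=\sum_{k\ne0}\gamma(|y+2\pi k|),\qquad R(y):=\sum_{k\ne0}|y+2\pi k|^{-s},\qquad\kappa(y):=\frac{y^s\sin^sy}{\Delta(y)}.
$$

\emph{Step 1: a bound for $b$.} Comparing sums of the convex function $x^{-s}$ with integrals, we get
$$
\begin{aligned}
R(0)&\le\frac2{(2\pi)^s}\Big(1+\int_{3/2}^\infty x^{-s}dx\Big)<\frac2{18.9}\cdot\frac73<\frac14,\\
R(\pi)&\le\frac1{\pi^s}\Big(1+\int_2^\infty x^{-s}dx\Big)<\frac16\cdot\frac{19}9<\frac38 .
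\end{aligned}
$$
The function $R$ is a power series in $u$ with positive coefficients, so it is convex in $u$. Hence $R\le\frac14(1+\frac u2)$, and $(1-\frac u2)R\le\frac14$. By the Cauchy--Schwarz inequality,
$$
b(y)^2\le R(y)\sum_{k\ne0}\gamma(|y+2\pi k|)^2|y+2\pi k|^s.
$$
The ranges of $|y+2\pi k|$, $k\ne0$, tile $(\pi,+\infty)$. Thus
\begin{equation}\label{step1}
\int_0^\pi b^2\Big(1-\frac u2\Big)dy\le\frac E4 .
\end{equation}

\emph{Step 2: a bound for $\kappa$.} The partial fraction expansion of $1/\sin y$ gives
$$
\frac y{\sin y}-1=2\sum_{j\ge1}u^j\sum_{k\ge1}\frac{(-1)^{k-1}}{k^{2j}}\ge\frac{y^2}{6(1-u)},
$$
because the inner sum equals $\pi^2/12$ for $j=1$ and exceeds $15/16$ for $j\ge2$. By Bernoulli's inequality,
$$
\kappa(y)=\frac{y^s}{(y/\sin y)^s-1}\le\kappa_0(y):=\frac{15}4\,y^{-2/5}(1-u),\qquad\int_0^\pi\kappa_0\,dy=\frac{125}{26}\pi^{3/5}.
$$

\emph{Step 3: use of convexity.} Each function $\gamma(2\pi k-y)+\gamma(2\pi k+y)$, $k\ge1$, is non--decreasing on $(0,\pi)$, and hence so is $b^2$. The function $\kappa_0/(1-\frac u2)$ is decreasing. Apply Chebyshev's integral inequality to these two functions and the measure $(1-\frac u2)dy$, whose mass is $5\pi/6$. Together with \eqref{step1} and $\pi^{2/5}>3/2$, it yields
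\begin{equation}\label{step3}
\int_0^\pi b^2\kappa\,dy\le\frac{125}{26}\pi^{3/5}\cdot\frac6{5\pi}\cdot\frac E4=\frac{75}{52}\pi^{-2/5}E\le\frac{25}{26}E=(1-\delta)^2E.
\end{equation}

\emph{Step 4: conclusion.} On $(0,\pi)$ we have
$$
2\gamma b\sin^sy\le(1-\delta)\gamma^2\Delta+\frac{b^2\sin^{2s}y}{(1-\delta)\Delta}
\qquad\text{and}\qquad\kappa=\sin^sy+\frac{\sin^{2s}y}\Delta .
$$
Consequently
$$
(\gamma+b)^2\sin^sy\le\gamma^2(y^s-\delta\Delta)+\frac{b^2\kappa}{1-\delta}.
$$
By \eqref{step3}, the integral of the last term is at most $(1-\delta)E=\int_\pi^\infty\gamma^2(y^s-\delta\Delta)\,dy$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\gamma(y):=\big(\int_\R g(x+iy)^2dx\big)^{1/2}$. This function is locally integrable on $(0,+\infty)$. The sub--mean value inequality for $g$ and Minkowski's inequality give
$$
\gamma(y)\le\frac1{2\pi}\int_0^{2\pi}\gamma(y+r\sin\alpha)\,d\alpha\qquad(0<r<y).
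$$
Mollifications of $\gamma$ satisfy the same inequality for small $r$, so by Taylor's formula they have non--negative second derivative. Hence $\gamma$ agrees almost everywhere with a convex function.

The map $w=f_a(z)$ sends the strip $0<y<\pi$ conformally onto the upper or lower half--plane. Its Jacobian is $|w|^2$, and $|\Im w|=|w|\sin y$. Also $\cL_ag(w)=|w|^{-t}\sum_kg(z+2\pi ik)$. Since $-2t+s+2=0$, the powers of $|w|$ cancel, and the parameter $a$ disappears with them:
$$
\|\cL_ag\|^2=\int_0^\pi\!\!\int_\R\Big(\sum_kg(z+2\pi ik)\Big)^2dx\,\sin^sy\,dy .
$$
By Minkowski's inequality the inner integral is at most $\big(\sum_k\gamma(|y+2\pi k|)\big)^2$. Now apply Lemma~\ref{onedim}.
\end{proof}

\begin{prop}\label{sums}
There is an absolute constant $C$ such that, for every sequence $\ba$ in $\R^*$ and every $n\ge0$,
\begin{align}
\sum_{l=0}^\infty Z_l(\ba,9/5)^2&\le C,\label{l2}\\
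\sum_{0\le j\le l\le n}Z_{l-j}(\sigma^j\ba,9/5)&\le C(n+1).\label{l1}
\end{align}
\end{prop}

\begin{proof}
Let $U$ be the union of the disjoint disks $B(i|1+2\pi k|,1/2)$, $k\in\Z$. Since $s>1$, we have $\int_U\Delta^{-1}<+\infty$. So for $g\in\cC_{9/5}$,
\begin{equation}\label{eval}
\Sigma g\le\frac4\pi\int_Ug\,dx\,dy\le C\,\cD(g)^{1/2}.
\end{equation}
Proposition~\ref{key} gives $\delta\sum_l\cD(\cL_\ba^l\psi)\le\|\psi\|^2<+\infty$, and \eqref{l2} follows.

For \eqref{l1} put
$$
g_l:=\sum_{j=0}^l\cL^{l-j}_{\sigma^j\ba}\psi,\qquad\text{so that}\qquad g_0=\psi,\quad g_{l+1}-\psi=\cL_{a_l}g_l .
$$
Near $0$ the function $\Delta$ is comparable to $y^{s+2}$, and $s>1$. Hence $\int_\HH\psi^2y^{2s}\Delta^{-1}<+\infty$. For the inner product associated with $\|\cdot\|$ this gives $2\langle g_l,\psi\rangle\le\frac\delta2\cD(g_l)+C$. By Proposition~\ref{key},
$$
\|g_{l+1}-\psi\|^2\le\|g_l\|^2-\delta\cD(g_l)\le\|g_l-\psi\|^2-\tfrac\delta2\cD(g_l)+C .
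$$
Summing, we get $\sum_{l\le n}\cD(g_l)\le C(n+1)$. By \eqref{eval}, $\Sigma g_l\le C(1+\cD(g_l))$, and the left side of \eqref{l1} is $\sum_{l\le n}\Sigma g_l$.
\end{proof}

\section{Non--Autonomous Radial Julia Sets; Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{every}(1)]
Fix $N$. Let $U_n$ be the union of the disks of Lemma~\ref{cover} for $t=9/5$, and let $X_N$ be the Borel set on which $\sum_{n\ge1}n^{-3/4}\mathbf 1_{U_n}$ diverges. Suppose that $\cH^{9/5}(X_N)>0$. Frostman's lemma \cite[Theorem 8.8]{Ma} then provides a non--zero measure $\mu$, carried by $X_N$, with $\mu(B(w,r))\le r^{9/5}$ for all disks. By \eqref{l2} and the Cauchy--Schwarz inequality,
$$
\sum_{n\ge1}n^{-3/4}\mu(U_n)\le C\sum_{n\ge1}n^{-3/4}Z_n(\ba,9/5)<+\infty,
$$
which is impossible. So $\cH^{9/5}(X_N)=0$. If $z\notin\bigcup_NX_N$ and $N\ge|z|$, then $n^{-3/4}$ is summable over $\cN_\ba(z,N)\setminus\{0\}$. Hence this set has density zero.
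\end{proof}

The second upper bound prepares Bowen's formula.

\begin{lem}\label{upper}
If $t>1$ and $\limsup_n\frac1n\log Z_n(\ba,t)\le0$, then $\HD(J_r(\ba))\le t$.
\end{lem}

\begin{proof}
Let $z\in\C$ represent a point of $J_r(\ba)$. Choose $N\ge|z|$ such that $\cN_\ba(z,N)=\{n_1<n_2<\cdots\}$ has positive lower density, so that $n_k=O(k)$. Put $D_k:=|(f_\ba^{n_k})'(z)|$.

For $l>k$, a representative of $F_\ba^{n_k}(z)$ lies in $E_{n_l-n_k}(\sigma^{n_k}\ba,N)$. Lemma~\ref{cover} therefore gives
$$
(D_k/D_l)^{9/5}\le CZ_{n_l-n_k}(\sigma^{n_k}\ba,9/5).
$$
By \eqref{l2}, there is $q=q(N)$ such that fewer than $q$ indices $l>k$ satisfy $D_l<2D_k$. So for each $k$ there is $l\in(k,k+q]$ with $D_l\ge2D_k$. It follows that, for some rational $\chi>0$, the point $z$ belongs to infinitely many of the sets
$$
E_n(\ba,N)\cap\{|(f_\ba^n)'|\ge e^{\chi n}\}.
$$
Let $t'>t$. By Lemma~\ref{cover}, the $n$th of these sets is covered by disks with $\sum r_w^{t'}\le Ce^{-\chi(t'-t)n}Z_n(\ba,t)$. This is summable in $n$. Taking the union over $N$ and $\chi$, we obtain $\cH^{t'}(J_r(\ba))=0$.
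\end{proof}

Under \eqref{E}, exponential expansion holds with no assumption on density.

\begin{lem}\label{expand}
If $\ba$ satisfies \eqref{E}, then there are $c,\chi>0$ such that
$$
(1+|z|)^2|(f_\ba^n)'(z)|\ge ce^{\chi n}\qquad\text{whenever }\ |\Im f_\ba^n(z)|\ge1.
$$
Consequently $Z_n(\ba,t')\le Ce^{-\chi(t'-t)n}Z_n(\ba,t)$ for $t'>t>1$, with $C$ independent of $n$.
\end{lem}

\begin{proof}
Write $z_j=x_j+iy_j:=f_\ba^j(z)$. Put
$$
H_{-2}:=1,\qquad H_{-1}:=\frac{(1+|z|)^2}{|y_0|},\qquad H_j:=\frac{|y_j|}{|\sin y_j|}\quad(0\le j<n).
$$
All these numbers are finite and at least $1$. From $|y_{j+1}|=|z_{j+1}||\sin y_j|$ we get
$$
(1+|z|)^2|(f_\ba^n)'(z)|=|y_n|\,\Pi\ge\Pi,\qquad\text{where }\ \Pi:=\prod_{j=-1}^{n-1}H_j .
$$
We also have
\begin{equation}\label{left}
x_j\ge-H_{j-1}H_j\qquad(0\le j<n).
\end{equation}
This is clear for $j=0$. If $j\ge1$ and $x_j<0$, then $|y_{j-1}|>\pi/2$, so $H_{j-1}H_j\ge|y_{j-1}||z_j|\ge|x_j|$.

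Let $\alpha:=\min\{1,\inf a_j\}$. Choose $\beta\in(0,1)$ and $\Lambda>1$ such that
$$
(e\cos\beta)^q\inf_ja_j\cdots a_{j+q-1}\ge\Lambda^q.
$$
Call $j$ \emph{low} if $|y_j|<\beta$. For low $j$,
\begin{equation}\label{low}
x_{j+1}\ge a_je^{x_j}\cos\beta\ge(ea_j\cos\beta)\,x_j,\qquad|y_{j+1}|\ge\tfrac\alpha2e^{x_j}|y_j| .
\end{equation}

Let $p,\ldots,p+L-1$ be a maximal run of low indices in $[0,n)$, with $L\ge4$, and put $G:=H_{p-2}H_{p-1}H_p$. If $p\ge1$, then \eqref{left} gives
$$
|y_p|=a_{p-1}e^{x_{p-1}}|y_{p-1}|/H_{p-1}\ge\alpha\beta e^{-2G}.
$$
The same lower bound holds for $p=0$, since $|y_0|\ge1/G$. By \eqref{left} and \eqref{low} we have $x_p\ge-G$, $x_{p+1}>0$, and $x_{p+l}\ge c\Lambda^l$ for $2\le l\le L$. The second part of \eqref{low} now yields
$$
1>|y_{p+L-1}|\ge\exp\big(-3G-CL+c\Lambda^{L-2}\big).
$$
So there is $L_0\ge4$, independent of $z$ and $n$, such that $G\ge\Lambda^{L/2}$ whenever $L\ge L_0$.

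Each $H_j$ occurs in at most three of the products $G$. Hence the runs of length at least $L_0$ have total length at most $6\log\Pi/\log\Lambda$. Let $k$ be the number of indices in $[0,n)$ that are not low. Then $\Pi\ge(\beta/\sin\beta)^k$, and the shorter runs have total length at most $(k+1)L_0$. Altogether $n\le C(1+\log\Pi)$, which is the first assertion. The second follows term by term, because $\psi_1(z)\le2(1+|z|)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}(3)]
By \eqref{l2} the sequence $Z_n(\ba,9/5)$ is bounded. By Lemma~\ref{expand}, $\sum_nZ_n(\ba,t')$ converges for every $t'>9/5$. Apply \eqref{cantelli}.
\end{proof}

\section{Non--Autonomous Radial Julia Sets; Lower Bounds}

Let $T(\ba)$ be the set of $z\in\C$ for which
$$
\lim_{N\to\infty}\underline\rho\big(\{p:|f_\ba^p(z)|\le N,\ |\Im f_\ba^p(z)|\ge2/N\}\big)=1.
$$
By \eqref{good}, $T(\ba)$ projects into $J_r(\ba)$. Also $T(\ba)=f_{a_0}^{-1}(T(\sigma\ba))$. Thus
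\begin{equation}\label{shift}
\HD(J_r(\ba))\ge\HD(T(\ba))=\HD(T(\sigma\ba)).
\end{equation}
For a word $v=(1,k_1,\ldots,k_{n-1})$ in $V_n:=\{1\}\times\Z^{n-1}$ and a set $I\subset V_n$, put
$$
\begin{gathered}
\phi_{\ba,v}:=\phi_{a_0,1}\circ\phi_{a_1,k_1}\circ\cdots\circ\phi_{a_{n-1},k_{n-1}},\\
q(\ba,v):=|\phi_{\ba,v}'(i)|\,e^{-8d(\phi_{\ba,v}(i),i)},\qquad W_I(\ba,t):=\sum_{v\in I}q(\ba,v)^t .
\end{gathered}
$$
The exponential factor in $q$ will absorb the distortion. By Lemma~\ref{basic}(a),
\begin{equation}\label{W}
W_{V_n}(\ba,t)\ge\ve(a_0)^tY_{n-1}(\sigma\ba,t).
\end{equation}

\begin{lem}\label{lower}
Suppose that $\ell(a_p)=o(p)$ and $\sum_{j<p}\ell(a_j)=O(p)$. If $I\subset V_n$ is finite and
$$
\liminf_{j\to\infty}\frac1j\sum_{l<j}\log W_I(\sigma^{ln}\ba,t)>0,
$$
then $\HD(T(\ba))\ge t$.
\end{lem}

\begin{proof}
By \eqref{dist} there is $C_I$ such that $d(\phi_{a,k}(i),i)\le C_I\ell(a)$ for all $a$ and all letters $k$ occurring in $I$. Put
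$$
B_j:=C_I\sum_{p=jn}^{jn+n-1}\ell(a_p),\qquad R_j:=\sum_{l\ge0}2^{-l}B_{j+l}=B_j+\tfrac12R_{j+1}.
$$
Then $R_j=o(j)$ and $\sum_{l<j}R_l=O(j)$.

\emph{A Cantor set in $T(\ba)$.} Given a sequence $v_0,v_1,\ldots$ in $I$, let $\varphi_j:=\phi_{\sigma^{jn}\ba,v_j}$. This map is $\frac12$--Lipschitz, and $b_j:=d(\varphi_j(i),i)\le B_j$. So the limits
$$
z_j:=\lim_{l\to\infty}\varphi_j\circ\cdots\circ\varphi_l(i)
$$
exist. They satisfy $z_j=\varphi_j(z_{j+1})$, $2\pi<\Im z_j<3\pi$, and $d_j:=d(z_j,i)\le R_j$. For $jn\le p\le(j+1)n$, the point $f_\ba^p(z_0)$ or its conjugate is within distance $B_j+R_{j+1}\le2R_j$ of $i$. Hence
\begin{equation}\label{orbit}
e^{-2R_j}\le|\Im f_\ba^p(z_0)|\le|f_\ba^p(z_0)|\le e^{2R_j}.
\end{equation}
The upper density of $\{j:R_j>M\}$ is $O(1/M)$, so $z_0\in T(\ba)$.

\emph{Distortion.} Put $\Phi_j:=\varphi_0\circ\cdots\circ\varphi_{j-1}$ and $r_j:=|\Phi_j'(z_j)|$. Then $r_0=1$ and $r_j\le\frac32\,2^{-j}$. By \eqref{orbit}, $r_j\le e^{2nR_j}r_{j+1}$. Summing the inequalities $d_l\le b_l+\frac12d_{l+1}$ gives $\sum_{l=1}^jd_l\le2\sum_{l<j}b_l+2d_j$. Therefore, by \eqref{koebe},
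\begin{equation}\label{radius}
r_j\ge\prod_{l<j}|\varphi_l'(i)|e^{-4d_{l+1}}\ge e^{-8R_j}\prod_{l<j}q(\sigma^{ln}\ba,v_l).
\end{equation}

\emph{The measure.} Write $W_l:=W_I(\sigma^{ln}\ba,t)$. Choose the words $v_l$ independently, with probabilities $q(\sigma^{ln}\ba,v)^t/W_l$, and let $\mu$ be the distribution of $z_0$. The domains $\Phi_j(\HH)$ belonging to different $(v_0,\ldots,v_{j-1})$ are disjoint. By Koebe's $1/4$ theorem, $\Phi_j(\HH)\supset B(z_0,r_j)$. Given $0<r<1$, choose $j$ with $r_{j+1}\le r<r_j$. By \eqref{radius},
$$
\mu(B(z_0,r))\le\prod_{l<j}\frac{q(\sigma^{ln}\ba,v_l)^t}{W_l}\le\frac{e^{(8+2n)tR_j}}{W_0\cdots W_{j-1}}\,r^t\le Cr^t,
$$
where $C$ does not depend on $z_0$ or $r$. The mass distribution principle gives $\HD(T(\ba))\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}(2)]
Take $n=3$. For finite $I$, the sum $W_I(\ba,t)$ is a continuous function of $(a_0,a_1,a_2,t)$. By \eqref{W} and Lemma~\ref{basic}(d), $W_I(\ba,1)$ increases to $+\infty$ as $I$ exhausts $V_3$. By compactness there are a finite $I$, and then $t>1$, such that $W_I(\ba,t)>2$ whenever $|a_0|,|a_1|,|a_2|\in[A,B]$. Now use Lemma~\ref{lower} and \eqref{shift}.
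\end{proof}

\section{Random Dynamics and Bowen's Formula}

\begin{proof}[Proof of Theorem~\ref{random}]
Integrate \eqref{l1}. Since $m$ is invariant,
$$
\sum_{k=0}^n\Big(1-\frac k{n+1}\Big)\int Z_k(\om,9/5)\,dm\le C .
$$
Letting $n\to\infty$, we get $\int\sum_kZ_k(\om,9/5)\,dm\le C$. So \eqref{cantelli} applies to almost every $\om$.
\end{proof}

For the rest of this section assume that $\ell\circ\eta$ is integrable. By Birkhoff's theorem, almost every sequence then satisfies the two growth conditions of Lemma~\ref{lower}. We use Kingman's theorem \cite{K} in this form: if $U_n$ are integrable, $U_n\le Cn$, and $U_{p+n}\ge U_p+U_n\circ\theta^p$, then $U_n/n$ converges almost everywhere to $\sup_n\frac1n\int U_n\,dm$.

\begin{lem}\label{pressure}
For $t>1$ and $n\ge1$ put $U_n(\om,t):=\log\big(\ve(\eta(\om))^tY_{n-1}(\theta\om,t)\big)$. Then for $m$--a.e. $\om$,
$$
\lim_{n\to\infty}\frac1n\log Y_n(\om,t)=\lim_{n\to\infty}\frac1n\log Z_n(\om,t)=\sup_n\frac1n\int U_n(\om,t)\,dm\in\R .
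$$
\end{lem}

\begin{proof}
Apply the first inequality of Lemma~\ref{basic}(b) with $a=\eta(\theta^p\om)$ and $g=\cL^{p-1}_{t,\theta\om}\psi_t$. This gives
$$
Y_{p+n-1}(\theta\om,t)\ge Y_{p-1}(\theta\om,t)\,\ve(\eta(\theta^p\om))^t\,Y_{n-1}(\theta^{p+1}\om,t),
$$
that is, $U_{p+n}\ge U_p+U_n\circ\theta^p$. The function $U_1=t\log(\ve\circ\eta/4)$ is integrable, and $U_n\le Cn$ by Lemma~\ref{basic}(c). Kingman's theorem gives the assertion about $Y_n$. The second inequality of Lemma~\ref{basic}(b) gives
$$
Y_n(\om,t)\le Z_n(\om,t)\le\ve(\eta(\theta^n\om))^{-t}Y_{n+1}(\om,t),
$$
and $\log\ve(\eta(\theta^n\om))=o(n)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bowen}]
Item (1) is contained in Lemma~\ref{pressure}.

(2) By Lemma~\ref{basic}(c) and H\"older's inequality, $\log Y_n$ is convex and non--increasing in $t$. Hence so is $\EP$. From \eqref{l2} we get $\EP(9/5)\le0$. By Lemma~\ref{basic}(c) and (d), $U_3(\om,t)\to+\infty$ as $t\to1$. For $t\in(1,2]$, superadditivity bounds $U_3$ below by an integrable function independent of $t$. Fatou's lemma gives $\EP(t)\ge\frac13\int U_3\,dm\to+\infty$.

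(3) By (2), the least zero $h$ exists and lies in $(1,9/5]$. Lemmas~\ref{upper} and \ref{pressure} give $\HD(J_r(\om))\le h$ almost surely.

Let $1<t<h$. Then $\int U_n(\om,t)\,dm>0$ for some $n$, so $\int\log W_{V_n}(\om,t)\,dm>0$ by \eqref{W}. For fixed $v\in V_n$, the successive images of $i$ under the factors of $\phi_{\om,v}$ stay within distance $C_v\sum_{j<n}\ell(\eta(\theta^j\om))$ of $i$. Hence $\log q(\om,v)$ is integrable. By monotone convergence there is a finite set $I\subset V_n$ with
$$
\int\log W_I(\om,t)\,dm>0 .
$$
Birkhoff's theorem for $\theta^n$, which need not be ergodic, shows that the hypotheses of Lemma~\ref{lower} hold on a set of positive measure. Almost every $\theta$--orbit enters this set. So \eqref{shift} gives $\HD(J_r(\om))\ge t$ almost surely. Now let $t$ increase to $h$ along a sequence.

(4) If $h$ is the only zero, then for each $t>h$ the series $\sum_nZ_n(\om,t)$ converges almost surely, and \eqref{cantelli} applies. Under \eqref{E}, Lemma~\ref{expand} shows that $\EP(t')<\EP(t)$ for $t'>t$.
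\end{proof}

\begin{rem}\label{same}
Let $\theta$ be invertible and let $\eta$ take values in $[A,B]$, $A>1/e$. In \cite{UZ} the expected pressure is $\int\log\lambda_{t,\om}\,dm$, where $\lambda_{t,\om}$ are the eigenvalues of a random $t$--conformal measure $\nu$. It is proved there that the measures $\nu_\om$ have full support and that $\nu$ is equivalent to an ergodic invariant probability measure.

Let $D\subset Q$ be the projection of $B(i,1/2)$, and let $\Psi(z):=\sum_k\psi_t(z+2\pi ik)$. By conformality and \eqref{koebe}, the quantities
$$
\int_{F_\om^{-n}(D)}\Psi\,d\nu_\om\qquad\text{and}\qquad\frac{Z_n(\om,t)\,\nu_{\theta^n\om}(D)}{\lambda_{t,\om}\cdots\lambda_{t,\theta^{n-1}\om}}
$$
are comparable. The first is bounded in $n$. It is not summable, because $\nu$--almost every orbit visits $D$ infinitely often. Also $0<\limsup_n\nu_{\theta^n\om}(D)\le1$ almost surely. Hence $Z_n$ and the product of the eigenvalues grow at the same exponential rate, that is, $\EP(t)=\int\log\lambda_{t,\om}\,dm$.
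\end{rem}

\section{Trajectories of Typical Points in the Complex Plane}

\begin{proof}[Proof of Corollary~\ref{typical}]
By Theorems~\ref{every}(3) and \ref{random}, the lift of $J_c(\ba)$ to $\C$ has dimension at most $9/5$. Let $z$ lie outside it, and fix $N$. By \eqref{good}, for all large $n$ either $|\Re f_\ba^n(z)|>N-\pi$ or $\dist(f_\ba^n(z),P_n(\ba))<2/N$. This is the first assertion. If the orbit of $z$ were bounded, it would follow that $\Im f_\ba^n(z)\to0$. Under \eqref{E}, the inequalities \eqref{low} would then force $\Re f_\ba^n(z)\to+\infty$, a contradiction.
\end{proof}

For Theorem~\ref{example} we use one known fact: the basin of the parabolic fixed point $1$ of $f_{1/e}$ has full Lebesgue measure in $\C$ \cite[Section 7]{EL}.

We work in the coordinate $w=2/(1-z)$. There $f_{1/e}$ becomes
$$
G(w):=\frac2{1-e^{-2/w}}=w+1+O(1/w),
$$
and the map $f_a$ with $a=e^{\tau-1}$ becomes $G\circ M_\tau$, where $M_\tau(w):=w/(1-\tau w/2)$. Near $\infty$, the function $G(w)-w$ is a real power series in $1/w$. Hence
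\begin{equation}\label{height}
\Im G(w)=\big(1+O(|w|^{-2})\big)\Im w .
\end{equation}
Let $H$ be large. While an orbit of $G$ stays in $\{|\Im w|\ge H/2\}$, its real part grows at each step by an amount in $[\frac12,\frac32]$, so the sum of $|w|^{-2}$ along it is $O(1/H)$. By induction and \eqref{height}, we can fix $H$ so that
\begin{equation}\label{pass}
|\Im w|\ge H\quad\Longrightarrow\quad\tfrac12|\Im w|\le|\Im G^j(w)|\le2|\Im w|\quad\text{for all }j\ge0 .
\end{equation}
Moreover $G^j(w)/j\to1$ uniformly on bounded subsets of $\{|\Im w|\ge H\}$. Put
$$
K:=\{w:0\le\Re w\le2,\ H/2\le|\Im w|\le64H\}.
$$
In the coordinate $z$ this is a compact subset of $\C\setminus\R$.

Call a set $X$ \emph{$\beta$--admissible} if $G^j/j\to1$ uniformly on $X$, and there is $\alpha>0$ such that $\alpha\le|\Im G^j|\le\alpha\beta$ on $X$ for all large $j$.

\begin{lem}\label{sweep}
Let $B>1/e$ and let $X$ be $\beta$--admissible. Then there is a finite string of parameters in $[1/e,B]$ during which every point of $X$ visits $K$.
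\end{lem}

\begin{proof}
If $\beta<1$, then $X$ is empty. So it suffices to find a string during which some of the points visit $K$, and after which the images of the others form a $\beta/2$--admissible set.

Define $\lambda>0$ by $\alpha/\lambda^2=2H$. For large $p$ put $\tau:=2(1+\lambda)/p$ and $w':=M_\tau(G^p(w))$. As $p\to\infty$ we have, uniformly on $X$,
$$
1-\frac\tau2G^p(w)\to-\lambda,\qquad\frac{w'}p\to-\frac1\lambda,\qquad\frac{\Im w'}{\Im G^p(w)}\to\frac1{\lambda^2}.
$$
Fix $p$ so large that $e^{\tau-1}\le B$ and the points $w'$ form a bounded set with
$$
\Re w'<0,\qquad H\le|\Im w'|\le4H\beta .
$$
Use $p$ copies of $1/e$, then $e^{\tau-1}$, and then further copies of $1/e$. At time $p+j$, $j\ge1$, the point $w$ has moved to $G^j(w')$. By \eqref{pass}, the points with $|\Im w'|\le32H$ visit $K$ within a bounded time, and we end the string after that time. The other points satisfy $16H\le|\Im G^j(w')|\le8H\beta$ for all $j$. So their images form a $\beta/2$--admissible set.
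\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
We build $\ba$ in stages $k=1,2,\ldots$. Suppose that $a_0,\ldots,a_{n-1}$ have been chosen before stage $k$. For almost every $z$, the point $f_\ba^n(z)$ lies in the parabolic basin of $f_{1/e}$, and its orbit under $f_{1/e}$ never meets $\R$. Choose a compact set $S_k\subset B(0,k)$ of such points $z$, omitting area less than $2^{-k}$ from this disk.

In the coordinate $w$, some iterate of $G$ takes $f_\ba^n(S_k)$ to a compact subset of $\{\Re w>H\}\setminus\R$. By \eqref{height}, the set $f_\ba^n(S_k)$ is therefore $\beta$--admissible for some $\beta$. Append the string of Lemma~\ref{sweep}, followed by one parameter equal to $B$.

Every point of $S_k$ visits $K$ during stage $k$. By the Borel--Cantelli lemma, almost every $z\in\C$ belongs to all but finitely many of the sets $S_k$.
\end{proof}

\end{document}
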